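# A second-moment proof that approximate Steiner triple systems of large girth exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohman and Warnke proved that for every $\ell$ there are partial Steiner triple systems on $n$ points with girth greater than $\ell$ and at least $(1-n^{-\beta_\ell})n^2/6$ triples. We give a short, self-contained proof, with $\beta_\ell=1/(20\ell)$. The construction makes one pass through the triples in an arbitrary order. Its analysis uses only first and second moments.

## 1. Introduction

A *partial Steiner triple system* is a set of triples of $[n]$, any two of which share at most one point. Its *girth* is the least $g\ge4$ such that some $g$ points contain at least $g-2$ of its triples. We prove the main theorem of Bohman and Warnke [2, Theorem 1.3], with an explicit exponent.

**Theorem 1.** *For every $\ell\ge4$ and all sufficiently large $n$, there is a partial Steiner triple system on $n$ points with girth greater than $\ell$ and at least $\bigl(1-n^{-1/(20\ell)}\bigr)n^2/6$ triples.*

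### Previous results

The problem is due to Erdős [5]. Lefmann, Phelps and Rödl [9] obtained $c_\ell n^2$ triples, where $c_\ell\to0$ as $\ell\to\infty$. The asymptotically optimal results known to me take one of two routes.

* **The random greedy process.** Glock, Kühn, Lo and Osthus [7] obtained $(1-o(1))n^2/6$ triples. Independently, Bohman and Warnke [2] obtained $(1-n^{-\beta_\ell})n^2/6$ triples for some $\beta_\ell>0$. Both use the differential equation method to follow, for every available triple, the number of partial copies of every forbidden configuration. Glock, Joos, Kim, Kühn and Lichev [6] extended this approach to conflict-free hypergraph matchings.
* **The nibble.** Delcourt and Postle [3] proved a general theorem on matchings that avoid forbidden submatchings. They use an iterated nibble, random sparsification, a Talagrand-type inequality and the local lemma. Both [3] and [6] cover Steiner systems with arbitrary parameters.

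Exact Steiner triple systems of large girth were constructed by Kwan, Sah, Sawhney and Simkin [8], and exact systems with arbitrary parameters by Delcourt and Postle [4]. These stronger theorems add absorption to one of the two routes above.

### What is new

The contribution is the proof, which occupies Sections 2–5 and quotes no outside result. It has no trajectories to track, no iterated rounds and no exponential concentration inequality.

We give every pair and every triple a weight. The weight drops to zero when the pair or triple becomes unusable, and otherwise grows just enough to be a martingale. A triple is accepted with probability proportional to the product of its own weight and those of its pairs. A weight that grows too large is frozen, and the triples affected are discarded at the end.

Two given weights rarely drop to zero at the same step. Hence suitable products of weights have expectation close to $1$ (Lemma 3). This one estimate gives the expected number of accepted triples. Through Chebyshev's inequality, it also shows that freezing is rare (Lemma 4).

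The rule for the weights of pairs, and the telescoping sum for pairs in Lemma 4, are adapted from the online graph matching algorithm of Blikstad, Svensson, Vintan and Wajc [1]. Martingale weights frozen at a threshold go back to Johansson's work on colouring triangle-free graphs (see [10, Chapter 13]). Lemma 1 is the standard use of minimal configurations, as in [2, 7]. The new ingredients are a single weight per triple that accounts for all forbidden configurations, and the second-moment analysis through Lemma 3.

Our process is not the uniform greedy process, so we do not recover the description of that process given in [2].

## 2. Obstructions

Fix $\ell\ge4$ and let $n$ be large. Implicit constants depend only on $\ell$. For a set $F$ of triples, $V(F)$ denotes their union.

Call $F$ *dense* if $|F|\ge2$ and $|V(F)|\le|F|+2$. An *obstruction* is an inclusion-minimal dense set $F$ with $3\le|F|\le\ell$. Any $g-2$ triples on $g\ge4$ points form a dense set, and a dense set of size two consists of two triples sharing a pair. So a partial Steiner triple system with no obstruction has girth greater than $\ell$.

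**Lemma 1.** *Let $F$ be an obstruction.*

*(a) Any two triples of $F$ share at most one point. Also $|V(F)|=|F|+2$, and $V(F\setminus\{A\})=V(F)$ for every $A\in F$.*

*(b) Let $\varnothing\ne X\subseteq F$. Let $W$ be a set of points that contains every triple of $F\setminus X$ and satisfies $|W\cap V(F)|\ge4$. Then $|V(F)\setminus W|<|X|$.*

*Proof.* By minimality, $|V(Y)|\ge|Y|+3$ whenever $Y\subsetneq F$ and $|Y|\ge2$. Taking $|Y|=2$, and then $Y=F\setminus\{A\}$, gives (a).

For (b), put $Y=F\setminus X$. Then $|W\cap V(F)|\ge|Y|+3$, by hypothesis if $|Y|\le1$ and by minimality otherwise. Hence $|V(F)\setminus W|\le|F|+2-|Y|-3=|X|-1$. ∎

By (a), each triple lies in $O(n^{j-1})$ obstructions of size $j$.

## 3. The construction

Set
$$
K=n^{1/(18\ell)},\qquad \rho=\frac{1-2/K}{n},\qquad \sigma=\frac{(2K)^4}{n},\qquad \delta=\frac{K^{16\ell}}{n}=K^{-2\ell}.
$$

A *cell* is a pair or a triple of points. Thus a triple contains four cells: its three pairs and itself. Every cell has a *weight*, initially $1$. A cell is *frozen* if its weight is at least $K$.

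Fix any linear order $<$ on the triples. Starting from $M=\varnothing$, perform one step for each triple $T$, in this order. Write $w_T(A)$ for the weight of the cell $A$ just before step $T$.

We say that $T$ *threatens* each of its three pairs. It also *threatens* a triple $A$ if there is an obstruction whose last two triples are $T<A$ and whose other triples all lie in $M$. The set of cells threatened by $T$ is determined before step $T$.

> **Step $T$.** Accept $T$, that is, add it to $M$, with probability
> $$p_T=\rho\prod_{\text{cells }A\subseteq T}w_T(A).$$
> For each unfrozen cell threatened by $T$, set its weight to $0$ if $T$ was accepted, and divide its weight by $1-p_T$ otherwise. Leave all other weights unchanged.

Whatever decisions are made, all weights stay at most $2K$, and $p_T\le\sigma\le1/2$. This follows by induction, since a weight changes only when it is below $K$, and then it at most doubles. Frozen cells stay frozen, and zero weights stay zero.

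Let $M^*$ be the set of accepted triples $T$ such that no cell of $T$ was frozen just before step $T$.

**Lemma 2.** *$M^*$ is a partial Steiner triple system of girth greater than $\ell$.*

*Proof.* Otherwise $M^*$ contains two triples sharing a pair, or it contains an obstruction. In either case there are $T<T'$ in $M^*$ such that $T$ threatens a cell $A$ of $T'$. Since $T'\in M^*$, the cell $A$ was not frozen at step $T$. So its weight became $0$, giving $p_{T'}=0$. But $T'$ was accepted, a contradiction. ∎

It remains to show that $\mathbb E|M^*|$ is large.

## 4. Products of weights

For a set $S$ of triples, let $\mathbb P_S$ and $\mathbb E_S$ refer to the process in which the triples of $S$ are accepted with probability $1$. All other rules, including the formula defining $p_T$, are unchanged. The original process is the case $S=\varnothing$.

The weights and the numbers $p_T$ are functions of the final set $M$. Under $\mathbb P_S$, an outcome $M\supseteq S$ has probability $\prod_{T\in M\setminus S}p_T\prod_{T\notin M}(1-p_T)$. Hence, for every function $f$ of $M$,
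$$
\mathbb E\bigl[\mathbf 1_{S\subseteq M}\,f\bigr]=\mathbb E_S\Bigl[f\prod_{T\in S}p_T\Bigr]. \tag{1}
$$
Since $p_T\le\sigma$ always, we also have
$$
\mathbb P_S(X\subseteq M)\le\sigma^{|X|}\qquad\text{whenever }X\cap S=\varnothing. \tag{2}
$$

**Lemma 3.** *Let $S\subseteq R$ be sets of triples with $|R|\le2\ell$. Let $\mathcal A$ be a set of cells such that each $A\in\mathcal A$ is contained in exactly one triple $T_A$ of $R$. Put*
$$\Pi=\prod_{A\in\mathcal A}w_{T_A}(A).$$
*Then $\mathbb E_S\Pi\le1+O(\delta)$. If $R$ contains no obstruction, then also $\mathbb E_S\Pi\ge1-O(\delta)$.*

*Proof.* We work under $\mathbb P_S$. Say that $T$ *hits* $A$ if $A\in\mathcal A$, $T<T_A$, and $T$ threatens $A$. Let $N_1$ count the triples of $S$ that hit some cell. Let $N_2$ count the triples of $M\setminus S$ that hit at least two cells.

**The drift of the product.** Follow the product of the weights of the cells $A\in\mathcal A$ through the process, holding the factor for $A$ fixed from just before step $T_A$ onwards. This product starts at $1$ and ends at $\Pi$. Since $|\mathcal A|\le8\ell$, it never exceeds $L=(2K)^{8\ell}$.

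Condition on the history before step $T$, and let $k$ be the number of unfrozen cells hit by $T$.

* If $k=0$, the product does not change.
* If $k\ge1$ and $T\in S$, the product drops to $0$, a decrease of at most $L$.
* If $k\ge1$ and $T\notin S$, the product is multiplied in expectation by $(1-p_T)^{1-k}$. Its expected change is $0$ if $k=1$, and lies between $0$ and $O(Lp_T)$ if $k\ge2$.

In the last case, $p_T$ is the conditional probability that $T\in M$. Summing over $T$ therefore gives
$$
-L\,\mathbb E_SN_1\ \le\ \mathbb E_S\Pi-1\ \le\ O(L)\,\mathbb E_SN_2. \tag{3}
$$

**Crowded sets.** Let $U=V(R)$. Call a set $X\subseteq M\setminus S$ *crowded* if $|V(X)\setminus U|<|X|\le2\ell$, and let $N$ be the number of crowded sets. There are $O(n^{j-1})$ sets of $j\le2\ell$ triples with fewer than $j$ points outside $U$. So by (2),
$$
\mathbb E_SN\le\sum_{j=1}^{2\ell}O(n^{j-1})\sigma^j=O(K^{8\ell}/n)=O(\delta/L).
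$$
By (3), it suffices to show that $N_2\le2\ell N$, and that $N_1\le2\ell N$ if $R$ contains no obstruction.

Both bounds use the following observation. Suppose that an accepted triple hits a triple $A$ through an obstruction $F$. Then $A\in R$ and $F\setminus\{A\}\subseteq M$. By Lemma 1(b) with $W=U$,
$$
\text{if }|V(F)\cap U|\ge4,\text{ then }F\setminus(S\cup\{A\})\text{ is empty or crowded.} \tag{4}
$$

**The bound on $N_1$.** Suppose that $R$ contains no obstruction and that $T\in S$ hits a cell $A$. If $A$ were a pair, then $T=T_A$, contrary to $T<T_A$. So $A$ is a triple, hit through some obstruction $F$. We have $T\cup A\subseteq V(F)\cap U$ and $F\not\subseteq R$, so (4) gives a crowded set. Thus $N\ge1$, and $N_1\le|S|\le2\ell N$.

**The bound on $N_2$.** Suppose that $T\in M\setminus S$ hits two cells. It is enough to show that $T$ belongs to a crowded set.

If both cells are pairs, then $T\subseteq U$ and $\{T\}$ is crowded. So suppose that one is a triple $A$, hit through an obstruction $F$. By (4) we may assume that $V(F)\cap U=A$. Then $|T\cap U|\le1$ by Lemma 1(a), so the other cell is also a triple $A'\ne A$, hit through an obstruction $F'$. Again we may assume that $V(F')\cap U=A'$.

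Put $X=F\setminus\{A\}$ and $X'=F'\setminus\{A'\}$. Both contain $T$. None of their triples lies inside $U$, so both are subsets of $M\setminus S$. By Lemma 1(a),
$$|V(X)\setminus U|=|X|,\qquad V(X)\cap U=A,\qquad V(X')\cap U=A'.$$
In particular $X'\setminus X\ne\varnothing$. Apply Lemma 1(b) to $F'$, its subset $X'\setminus X$, and the set $W=U\cup V(X)$, which contains $T\cup A'$. This gives $|V(X')\setminus W|<|X'\setminus X|$. Therefore
$$|V(X\cup X')\setminus U|<|X|+|X'\setminus X|=|X\cup X'|,$$
and $X\cup X'$ is crowded. ∎

## 5. Freezing is rare

**Lemma 4.** *Each cell $A$ becomes frozen with probability $O(K^2\delta)$.*

*Proof.* We find a random variable $Z$ and a number $0\le\mu=O(1)$ such that

1. if $A$ becomes frozen, then $Z\ge\mu+1/K$;
2. $\mathbb EZ\ge\mu-O(\delta)$ and $\mathbb EZ^2\le\mu^2+O(\delta)$.

The second property gives $\mathbb E(Z-\mu)^2=O(\delta)$. The lemma then follows from the first property and Chebyshev's inequality.

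**Case 1: $A$ is a pair.** For each triple $T\supset A$, put
$$
z_T=\rho\prod_{\text{cells }B\subseteq T,\ B\ne A}w_T(B).
$$
Let $Z=\sum_{T\supset A}z_T$ and $\mu=(n-2)\rho\le1-2/K$.

Suppose that $A$ becomes frozen. Its weight is then never $0$, so every triple $T\supset A$ up to the moment of freezing is rejected. Each such step decreases the reciprocal of the weight of $A$ by exactly $p_T/w_T(A)=z_T$. This reciprocal falls from $1$ to at most $1/K$. Hence $Z\ge1-1/K\ge\mu+1/K$.

Now apply Lemma 3 with $S=\varnothing$, taking $\mathcal A$ to be all cells of triples of $R$ other than $A$. The choice $R=\{T\}$ gives $\mathbb Ez_T\ge(1-O(\delta))\rho$. The choice $R=\{T,T'\}$ gives $\mathbb Ez_Tz_{T'}\le(1+O(\delta))\rho^2$ for $T\ne T'$. Finally, $\sum_Tz_T^2\le n\sigma^2=O(\delta)$. Summing proves the second property.

**Case 2: $A$ is a triple.** Let $F$ range over the obstructions whose last triple is $A$. Write $T_F$ for the second-last triple of $F$, and $S_F=F\setminus\{T_F,A\}$. Put
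$$
z_F=\mathbf 1_{S_F\subseteq M}\,p_{T_F},\qquad \mu_F=\rho^{|F|-1},\qquad Z=\sum_Fz_F,\qquad \mu=\sum_F\mu_F.
$$
There are $O(n^{j-1})$ such obstructions of size $j$, so $\mu=O(1)$.

If $T$ threatens $A$, then $T=T_F$ and $p_T=z_F$ for some $F$. Also $(1-p)^{-1}\le e^{2p}$ for $0\le p\le1/2$. So the weight of $A$ never exceeds $e^{2Z}$. If $A$ becomes frozen, then $Z\ge\frac12\log K\ge\mu+1/K$, since $n$ is large.

In this case we apply Lemma 3 with $\mathcal A$ equal to all cells of triples of $R$. This is allowed whenever no two triples of $R$ share a pair. For the first moment, take $S=S_F$ and $R=F\setminus\{A\}$, which contains no obstruction by minimality. Using (1), we get
$$
\mathbb Ez_F=\mathbb E_{S}\prod_{T\in R}p_T\ge(1-O(\delta))\mu_F.
$$
Thus $\mathbb EZ\ge\mu-O(\delta)$. For the second moment, we split the ordered pairs $(F,F')$ into two classes.

*Pairs with $V(F)\cap V(F')=A$.* A triple of $F\setminus\{A\}$ and a triple of $F'\setminus\{A\}$ can meet only inside $A$, hence in at most one point. So we may take $S=S_F\cup S_{F'}$ and $R=(F\cup F')\setminus\{A\}$. By (1) and Lemma 3,
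$$
\mathbb Ez_Fz_{F'}=\mathbb E_S\prod_{T\in R}p_T\le(1+O(\delta))\mu_F\mu_{F'}.
$$
These pairs contribute at most $\mu^2+O(\delta)$ to $\mathbb EZ^2$.

*Pairs with $|V(F)\cap V(F')|\ge4$, including $F=F'$.* Put $j=|F|$ and $s=|S_{F'}\setminus S_F|$. By (2),
$$\mathbb Ez_Fz_{F'}\le\sigma^{|S_F\cup S_{F'}|+2}=\sigma^{j+s}.$$
Apply Lemma 1(b) to $F'$, with $W=V(F)$ and $X=(S_{F'}\setminus S_F)\cup\{T_{F'}\}$. It shows that $F'$ has at most $s$ points outside $V(F)$. So there are $O(n^{j-1+s})$ pairs with given $j$ and $s$. Their total contribution is at most
$$
\sum_{j,s\le\ell}O(n^{j+s-1})\sigma^{j+s}=O(K^{8\ell}/n)=O(\delta).
$$
This proves the second property. ∎

**Proof of Theorem 1.** Fix a triple $T$. Lemma 3, with $S=\varnothing$, $R=\{T\}$ and $\mathcal A$ the four cells of $T$, gives $\mathbb Ep_T\ge(1-O(\delta))\rho$.

Let $\mathcal B$ be the event that some cell of $T$ is frozen just before step $T$. Lemma 4 gives $\mathbb P(\mathcal B)=O(K^2\delta)$. Since $\delta\le K^{-8}$,
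$$
\mathbb P(T\in M^*)=\mathbb E\bigl[p_T(1-\mathbf 1_{\mathcal B})\bigr]\ge(1-O(\delta))\rho-O(\sigma K^2\delta)\ge\frac{1-O(1/K)}{n}.
$$
Summing over all $\binom n3$ triples gives $\mathbb E|M^*|\ge\bigl(1-O(n^{-1/(18\ell)})\bigr)n^2/6$. So for large $n$, with positive probability, $|M^*|\ge\bigl(1-n^{-1/(20\ell)}\bigr)n^2/6$. Lemma 2 completes the proof. ∎

## 6. Other block sizes

This section is not needed for Theorem 1. It records that the same argument gives the approximate high-girth Steiner systems of [3, 6].

**Theorem 2.** *Fix $q>r\ge2$ and $\ell\ge4$, and put $d=q-r$ and $b=\binom qr+1$. There is a family of at least $\bigl(1-O_{q,\ell}(n^{-1/(5b\ell)})\bigr)\binom nr/\binom qr$ subsets of $[n]$ of size $q$ in which, for $2\le j\le\ell$, any $j$ members span more than $dj+r$ points.*

*Proof.* Replace triples by $q$-sets, called *blocks*, and pairs by $r$-sets, so that a block has $b$ cells. Call $F$ dense if $|F|\ge2$ and $|V(F)|\le d|F|+r$. With $D=\binom{n-r}{d}$, take
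$$K=n^{1/(5b\ell)},\qquad\rho=\frac{1-2/K}{D},\qquad\sigma=\frac{(2K)^b}{D},\qquad\delta=\frac{K^{4b\ell}}{n}.$$
The construction and Lemma 2 are unchanged. The other lemmas change as follows.

*Lemma 1.* Minimality now gives $|V(Y)|\ge d|Y|+r+1$. Part (a) becomes: two blocks of $F$ share fewer than $r$ points, and each $A\in F$ has more than $r$ points in $V(F\setminus\{A\})$. In (b), the hypothesis is $|W\cap V(F)|>q$ and the conclusion is $|V(F)\setminus W|<d|X|$. The later conditions "$\ge4$" on intersections likewise become "$>q$". A block lies in $O(D^{j-1})$ obstructions of size $j$.

*Lemma 3.* Assume also that distinct blocks of $R$ share at most $r$ points. Take $L=(2K)^{2b\ell}$, and call $X\subseteq M\setminus S$ crowded if $|X|\le2\ell$ and $|V(X)\setminus U|<d|X|$. There are $O(D^j/n)$ candidates of size $j$, so again $\mathbb E_SN=O(\delta/L)$.

In the bound on $N_2$, a block that hits two $r$-sets has more than $r$ points in $U$, so it forms a crowded set by itself. In the remaining case, $|T\cap U|<r$ and $|V(X)\setminus U|\le d|X|$. Also $X'\not\subseteq X$, since otherwise the more than $r$ points of $A'\cap V(X')$ would lie in $A$. So $X\cup X'$ is crowded as before.

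*Lemma 4.* In Case 1 take $\mu=D\rho$, and apply Lemma 3 to $R=\{T,T'\}$ only when $T\cap T'=A$. The other $O(D^2/n)$ ordered pairs contribute $O(D^2\sigma^2/n)=O(\delta)$.

In Case 2, for pairs of the first class, distinct blocks of $R$ share fewer than $r$ points, so Lemma 3 applies. For pairs of the second class, $F'$ has fewer than $d(s+1)$ points outside $V(F)$. There are thus $O(D^{j+s}/n)$ such pairs with given $j$ and $s$, and they again contribute $O(\delta)$.

Finally, $K^{b+2}\delta\le1/K$, so each block lies in $M^*$ with probability at least $(1-O(1/K))/D$. Since $\binom nq/D=\binom nr/\binom qr$, the theorem follows. ∎

## References

1. J. Blikstad, O. Svensson, R. Vintan and D. Wajc, *Online edge coloring is (nearly) as easy as offline*, STOC 2024. arXiv:2402.18339.
2. T. Bohman and L. Warnke, *Large girth approximate Steiner triple systems*, J. London Math. Soc. 100 (2019). arXiv:1808.01065.
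3. M. Delcourt and L. Postle, *Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings*. arXiv:2204.08981.
4. M. Delcourt and L. Postle, *Proof of the High Girth Existence Conjecture via refined absorption*. arXiv:2402.17856.
5. P. Erdős, *Problems and results in combinatorial analysis*, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Vol. II, 1976.
6. S. Glock, F. Joos, J. Kim, M. Kühn and L. Lichev, *Conflict-free hypergraph matchings*, J. London Math. Soc. 109 (2024). arXiv:2205.05564.
7. S. Glock, D. Kühn, A. Lo and D. Osthus, *On a conjecture of Erdős on locally sparse Steiner triple systems*, Combinatorica 40 (2020). arXiv:1802.04227.
8. M. Kwan, A. Sah, M. Sawhney and M. Simkin, *High-girth Steiner triple systems*, Ann. of Math. 200 (2024). arXiv:2201.04554.
9. H. Lefmann, K. Phelps and V. Rödl, *Extremal problems for triple systems*, J. Combin. Des. 1 (1993).
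10. M. Molloy and B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.
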